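\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Av}{\operatorname{Av}}

\title{Decomposing simple permutations, with a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $k\ge4$, every simple permutation of length at least $3k$ contains two simple subsequences of length at least $k$ with at most two entries in common. This is optimal up to an additive constant; the previous bound, due to Brignall, Huczynska, and Vatter, was $k^{O(k)}$. We also show that the corresponding threshold for prime graphs has order $k^2$.
\end{abstract}

\section{Statement of theorem}

An \emph{interval} of a permutation is a set of entries whose positions are consecutive and whose values are consecutive. A permutation is \emph{simple} if no proper interval has more than one entry, and a subsequence is simple if it is order isomorphic to a simple permutation.

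Let $f(k)$ be the least integer such that every simple permutation of at least that length has two simple subsequences of length at least $k$ with at most two common entries. Brignall, Huczynska, and Vatter~\cite{BHV} proved that $f(k)$ exists, and that two common entries cannot always be avoided. They find a long proper pin sequence, parallel alternation, or wedge simple permutation, and then split it. Their preprint gives a bound of about $k^{k^k}$. The sharper estimate recorded in Brignall's survey~\cite{survey} finds one of these three structures, of length $2k$, in any simple permutation of length at least $2(256k^8)^{2k}$. The resulting bound $f(k)\le k^{O(k)}$ is the best of which we are aware.

We split the permutation itself, and obtain a linear bound.

\begin{theorem}\label{main}
Let $k,\ell\ge4$. Every simple permutation of length at least $2k+\ell$ contains two simple subsequences, of lengths at least $k$ and at least $\ell$, which share at most two entries and together omit at most one entry.
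\end{theorem}

The construction in Section~\ref{lower} shows that the case $k=\ell$ is within six of the truth:
$$
3k-6\le f(k)\le 3k\qquad(k\ge9).
$$
We do not determine the exact value. Consequences are given in Section~\ref{implications}, and the proof occupies Sections~\ref{torus} and~\ref{vital}. In Section~\ref{graphs} we show that for graphs the threshold is quadratic.

\section{Implications}\label{implications}

Taking $\ell=(2t-3)k$ in Theorem~\ref{main} and applying induction to the second subsequence gives the following.

\begin{corollary}\label{many}
Let $k\ge4$ and $t\ge1$. Every simple permutation of length at least $(2t-1)k$ contains $t$ simple subsequences of length at least $k$, any two of which share at most two entries.
\end{corollary}

The coefficient $2t-1$ is optimal for every $t$; see Theorem~\ref{example}.

The motivation in~\cite{BHV} was enumerative. Write $\Av(\beta_1^{\le r_1},\dots,\beta_m^{\le r_m})$ for the class of permutations having, for each $i$, at most $r_i$ copies of $\beta_i$, that is, subsequences order isomorphic to $\beta_i$. We drop the superscripts when every $r_i$ is zero. It is shown in~\cite{BHV} that this class has finitely many simple members whenever $\Av(\beta_1,\dots,\beta_m)$ does. By a theorem of Albert and Atkinson~\cite{AA}, it then has an algebraic generating function. The argument of~\cite{BHV} bounds the length of the simple members by iterating $f$. Corollary~\ref{many} gives a bound linear in the number of copies.

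\begin{corollary}
Let $k\ge4$, let $\beta_1,\dots,\beta_m$ have length at least three, and suppose that all simple permutations in $\Av(\beta_1,\dots,\beta_m)$ have length less than $k$. Then all simple permutations in $\Av(\beta_1^{\le r_1},\dots,\beta_m^{\le r_m})$ have length less than $(2r+1)k$, where $r=r_1+\dots+r_m$.
\end{corollary}
\begin{proof}
Apply Corollary~\ref{many} with $t=r+1$. Each subsequence contains a copy of some $\beta_i$, and these $r+1$ copies are distinct because each has at least three entries.
\end{proof}

Linear dependence on $r$ is necessary. A permutation of length $n\ge4$ whose inversion graph is a path is simple, and has only $n-3$ copies of $2413$ and $3142$ in total.

\section{Prime sets on the torus}\label{torus}

It helps to add a point at infinity and wrap the permutation around a torus, as in Eriksson et al.~\cite{toric}. So let $V$ be a finite set of \emph{points} with two cyclic orders, called \emph{horizontal} and \emph{vertical}. Subsets inherit these orders. We write $T+p$ and $T-p$ for the addition and removal of a point.

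An \emph{interval} of $T\subseteq V$ is a subset forming an arc of $T$ in both orders. The complement of an interval is an interval, and an interval of $T$ meets any $T'\subseteq T$ in an interval of $T'$. An interval $I$ is \emph{nontrivial} if $2\le|I|\le|T|-2$. We call $T$ \emph{prime} if $|T|\ge5$ and it has no nontrivial interval. Note that every four-point set has a nontrivial interval: it can be split into two pairs in three ways, and each order rules out only one.

\emph{Cutting} both orders at a point $o$ turns $V-o$ into a permutation. Once we have cut, we may speak of left, right, above, and below, and \emph{between} means strictly between in at least one of the two linear orders. Intervals in the sense of Section~1 will now be called \emph{linear intervals}. If $o\in T$, the linear intervals of $T-o$ are exactly the intervals of $T$ that avoid $o$. Hence $T$ is prime if and only if $T-o$ is a simple permutation of length at least four. Conversely, every permutation arises by cutting at an added point $\infty$.

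An \emph{ear} of a prime set $P$ is a set $E$ of one or two points outside $P$ such that $P\cup E$ is prime. Our first lemma is the toric form of a standard tool of Ehrenfeucht and Rozenberg~\cite{ER}; see also Schmerl and Trotter~\cite{ST}.

\begin{lemma}\label{ears}
Let $P\subseteq V$ be prime.
\begin{enumerate}[(a)]
\item If $p\notin P$ and $P+p$ is not prime, then $\{a,p\}$ is an interval of $P+p$ for exactly one $a\in P$, called the \emph{twin} of $p$ in $P$. The set $P-a+p$ is prime.
\item Suppose that $R\subseteq V\setminus P$ contains no ear of $P$. Then for each $a\in P$, the \emph{class} consisting of $a$ and the points of $R$ with twin $a$ is an interval of $P\cup R$.
\item If $V$ is prime and $P\ne V$, then $P$ has an ear.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) After complementing if necessary, a nontrivial interval of $P+p$ has at most one point in $P$, so it has the form $\{a,p\}$. Two such points $a$ would be adjacent in both orders of $P$, which is impossible. Replacing $a$ by $p$ preserves both orders.

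(b) Let $p,q\in R$ have distinct twins $a,a'$. The set $P+p+q$ has a nontrivial interval $I$ with $|I\cap P|\le1$. It is not $\{p,q\}$, because the twins differ, so by (a) it is $\{a,p\}$ or $\{a',q\}$. In the second case $q$ is adjacent to $a'$ in both orders, so it cannot have both $a$ and $p$ as neighbours in either. Thus in both cases $a$ and $p$ are adjacent in both orders of $P+p+q$. It follows that in each order of $P\cup R$, the arc from $a$ to $p$ that avoids $P-a$ lies within the class of $a$. The class is therefore an arc.

(c) Otherwise (b), with $R=V\setminus P$, gives a nontrivial interval of $V$.
\end{proof}

The main result of this section shows that two intersecting prime sets can be made to absorb every other point without increasing their intersection. The proof moves an uncovered point by repeated exchanges, in the spirit of the augmenting paths used for matroid partition~\cite{Edmonds}.

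\begin{theorem}\label{cover}
Let $A$ and $B$ be prime subsets of a prime set $V$, with $A\cap B\ne\emptyset$ and $A\cup B\ne V$. Then $V$ has prime subsets $A'$ and $B'$ with
$$
|A'|\ge|A|,\qquad |B'|\ge|B|,\qquad A'\cap B'\subseteq A\cap B,\qquad |A'\cup B'|>|A\cup B|.
$$
\end{theorem}
\begin{proof}
Suppose not. Put $Z=A\cap B$ and cut at a point of $Z$. A \emph{placement} is any pair of prime sets of sizes $|A|$ and $|B|$ with intersection $Z$. Its \emph{holes} are the points in neither set.

The holes of a placement contain no ear of either set, so each hole has a twin in each set. This twin is not in $Z$, since exchanging it for the hole would then give the required pair. Hence exchanging a hole with its twin gives another placement. By Lemma~\ref{ears}(b), every placement has the following property.
\begin{itemize}
\item[(H1)] If the hole $v$ has twin $u$ in one of the two sets, then every hole between $u$ and $v$ also has twin $u$ in that set.
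\end{itemize}

From now on $(A,B)$ may denote any placement. The \emph{box} of $a\in A\setminus Z$ in $A$ consists of the points $p\notin A-a$ such that no point of $A$ lies between $p$ and $a$. Thus it comprises $a$ and the points with twin $a$. Boxes in $B$ are defined likewise.
\begin{itemize}
\item[(H2)] A box in $A$ and a box in $B$ have at most two common points.
\end{itemize}
Indeed, suppose that the boxes of $a$ and $b$ meet in a set $C$ with $|C|\ge3$. As $C$ avoids $A-a$, it is not an interval of $V$, so some $h\notin C$ lies between two points $u,v\in C$. Then $h\notin(A-a)\cup(B-b)$. Choose a third point $w\in C$. In the placement $(A-a+u,B-b+w)$ both $v$ and $h$ are holes, so by (H1), $h$ is in the box of $a$. Symmetrically it is in the box of $b$. This contradicts $h\notin C$, proving (H2).

Choose a placement $(A,B)$ and a hole $r$ of it with $r$ as far left as possible. Let $a$ and $b$ be the twins of $r$ in $A$ and $B$. Each can be made a hole, so both are to the right of $r$. By symmetry we may assume that $a$ is to the left of $b$. Let $\Omega$ be the box of $b$ in $B$.

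In the placement $(A-a+r,B)$, the twin of the hole $a$ in $B$ is one of its two horizontal neighbours there. One of these is $b$. The other is the cut point or lies to the left of $r$, so it cannot be made a hole. Therefore $a\in\Omega$.

We claim that only $b$ can lie between $r$ and $a$. Any other such point $h$ is a hole of $(A,B)$, and by (H1) it is in the box of $a$. It also lies between $b$ and one of $r,a$, so (H1), applied to $(A,B)$ or to $(A-a+r,B)$, gives $h\in\Omega$. Now $r,a,h$ contradict (H2). As $V$ is prime, $b$ does lie between $r$ and $a$, necessarily vertically.

Put $D=A+r+b$. Let $p_1,\dots,p_m$, from bottom to top, be the maximal run of vertically consecutive points of $D$ that lies in $\Omega$ and includes $r,b,a$. Thus $m\ge3$. Let $p_0$ and $p_{m+1}$ be the points just before and after this run in the vertical cyclic order of $D$, and put $A_i=D-p_i-p_{i+1}$. We claim that for $1\le i\le m$:
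\begin{itemize}
\item[(H3)] $A_{i-1}$ and $A_i$ are prime and contain $Z$, and no point of $D-p_i$ lies between $p_{i-1}$ and $p_{i+1}$.
\end{itemize}
This holds when $p_i=b$. Suppose that it holds for some $i$ with $1<i<m$. In the placement $(A_i,B-b+p_{i+1})$, the twin of the hole $p_i$ in $A_i$ is one of its vertical neighbours $p_{i-1}$ and $p_{i+2}$. If it were $p_{i-1}$, then $p_{i-1},p_i,p_{i+1}$ would all lie in $\Omega$ and in the box of $p_{i-1}$ in $A_i$, contrary to (H2). So it is $p_{i+2}$, which gives (H3) for $i+1$. The step to $i-1$ is symmetric, and the claim follows.

In the placement $(A_m,B-b+p_m)$, let $g$ be the twin of the hole $p_{m+1}$ in the second set. Since $p_{m+1}\notin\Omega$, we have $g\ne p_m$. Since $p_m$ is not between $g$ and $p_{m+1}$, the point $g$ is above $p_m$. Likewise the twin $g'$ of $p_0$ in $B-b+p_1$ is below $p_1$. Both $g$ and $g'$ can be made holes, so they are to the right of $r$. As they belong to $B-b$, they are to the right of all of $\Omega$.

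Reflecting vertically if necessary, assume that $g$ is to the left of $g'$. As $g$ is not between $p_0$ and $g'$, it is also to the left of $p_0$. Thus $g$ lies horizontally between $p_2$ and $p_0$.

Make $g$ a hole by exchanging it with $p_{m+1}$. By (H3), its horizontal neighbours in $A_m$ are among $p_0,p_1,p_2$, so one of these is its twin in $A_m$. But $g$ is above $p_{m-1}\in A_m$. This forces $m=3$, and the twin is $p_2$. In particular $p_2=b$ and $\{p_1,p_3\}=\{r,a\}$.

Now exchange $g$ with $p_2$. In the resulting placement $p_1$ is in the first set, $p_3$ is in the second, and only the hole $p_2$ lies between them. We may therefore interchange $p_1$ and $p_3$. This gives a placement with hole $p_2$ whose first set is
$$
A^*=D-p_1-p_2-p_4+g.
$$
The vertical neighbours of $p_2$ in $A^*$ are $p_0$ and $p_3$. As $g$ lies between $p_2$ and $p_0$, the twin of $p_2$ in $A^*$ is $p_3$. So no point of $D\setminus\{p_1,p_2,p_3,p_4\}$ lies between $p_2$ and $p_3$. None lies between $p_1$ and $p_3$ either. Hence $\{p_1,p_2\}$ is an interval of the prime set $A_3$, a contradiction.
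\end{proof}

\section{Prime sets with two vital points}\label{vital}

Theorem~\ref{cover} lets us assume that our two prime sets cover $V$. If one is too small, we add an ear to it and then delete common points from the other. We must therefore understand the points that cannot be deleted.

In the next two lemmas, $K\ge4$ and $B$ is a prime set with $|B|\ge2K$. A point of $B$ is \emph{$K$-vital} if it belongs to every prime subset of $B$ with at least $K$ points.

Let $z\in B$. A nontrivial interval $I$ of $B-z$ cannot contain both a horizontal and a vertical neighbour of $z$, as $I+z$ would then be a nontrivial interval of $B$. The same applies to the complement of $I$. So one of these two intervals contains both horizontal neighbours of $z$, and the other contains both vertical neighbours. We call the first a \emph{$z$-set}.

\begin{lemma}\label{chain}
Let $z$ be $K$-vital, with a horizontal neighbour $h$ and a vertical neighbour $v$ in $B$. Every chain of $z$-sets extends to a chain
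$$
\{h\}=L_0\subset L_1\subset\dots\subset L_{m+1}=B-z-v
$$
in which $L_1,\dots,L_m$ are $z$-sets and $|L_{i+1}\setminus L_i|\le K-3$ for all $i$.
\end{lemma}
\begin{proof}
Extend to a maximal chain of this form, and put $T=(L_{i+1}\setminus L_i)+h+v$. Suppose that $T$ has a nontrivial interval; we may take it to contain $h$. Replace $h$ by $L_i$, and $v$, if present, by $(B-z)\setminus L_{i+1}$. The result is a nontrivial interval of $B-z$ containing $h$. It is thus a $z$-set, so it omits $v$ and lies strictly between $L_i$ and $L_{i+1}$, contrary to maximality. Hence $|T|\le3$ or $T$ is prime. In either case $|T|\le K-1$.
\end{proof}

Two vital points force a shape resembling the wedge simple permutations of~\cite{BHV}.

\begin{lemma}\label{wedge}
Let $z,z'$ be distinct $K$-vital points, and put $S=B-z-z'$. Cut at $z'$. After interchanging the two orders and reflecting if necessary, there is a partition $S=P_1\cup P_2\cup P_3$ with $|P_2|\le K-2$ and the following properties.
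\begin{enumerate}[(a)]
\item From left to right the points occur in the order $z,P_1,P_2,P_3$. From bottom to top they occur in the order
$$
P_1^-,\ P_2^-,\ P_3^-,\ z,\ P_3^+,\ P_2^+,\ P_1^+,
$$
where $P_i^-$ and $P_i^+$ are the portions of $P_i$ below and above $z$.
\item A linear interval of $P_i$ lying wholly above or wholly below $z$ has at most one point.
\item Each $B\setminus P_i$ contains a prime set with at least $K$ points.
\end{enumerate}
In particular, $B$ has at most two $K$-vital points.
\end{lemma}
\begin{proof}
We first observe that if $R,R'\subseteq S$ are intervals of $B-z$ and $B-z'$ respectively, then
\begin{equation}\label{uncross}
R\cup R'=S\quad\text{or}\quad|R\cap R'|\le1.
\end{equation}
To see this, cut temporarily at a point of $S\setminus(R\cup R')$, if there is one. A point of $B$ between two points of $R\cap R'$ lies in $(R+z)\cap(R'+z')=R\cap R'$. So $R\cap R'$ is an interval of $B$, and it omits $z$ and $z'$.

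Next we show that $z$ and $z'$ are adjacent. Apply Lemma~\ref{chain} to $z$ with $h,v\ne z'$, and take $i$ with $z'\in L_{i+1}\setminus L_i$. Then $L_i$ and $(B-z)\setminus L_{i+1}$ are intervals of $B-z$, are proper subsets of $S$, and cover all but at most $K-4$ points of $S$. There are two such intervals of $B-z'$ as well. The four intersections of an interval from the first pair with one from the second cover at least $|S|-2(K-4)\ge6$ points. So one of them, $R\cap R'$, has at least two points.

By~\eqref{uncross}, the nonempty sets $Q=S\setminus R$ and $Q'=S\setminus R'$ are disjoint. The nontrivial interval $Q+z'$ of $B-z$ contains both neighbours of $z$ in one order, say the horizontal one. But $Q'+z$ is an interval of $B-z'$, so in $B-z'$ the point $z$ has a horizontal neighbour $e\in Q'\subseteq R$. Hence $e,z',z$ are horizontally consecutive in $B$. Cutting at $z'$, we may take $z$ to be the leftmost point of $B-z'$ and $e$ the rightmost.

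Every $z$-set now contains $z'$. So the complements of the $z$-sets are exactly the proper linear intervals of $S$ with at least two points, and each contains both vertical neighbours of $z$. Call a linear interval of $S$ a \emph{tail} if it contains $e$ and at least one other point. The tails are nested, and include $R$ and $S$. Lemma~\ref{chain}, applied with $h=z'$ to the complements of the proper tails, shows that consecutive tails differ in size by at most $K-3$.

We claim that the smallest tail $P$ has at most $K-2$ points. Let $L'$ be a $z'$-set. It contains $z$ and $e$, and neither the top nor the bottom point of $B-z'$. If $L'-z\subseteq P$, then $L'$ also omits the leftmost point of $S$, so $L'-z$ is a linear interval of $S$. It is therefore $\{e\}$ or $P$. If $L'-z\not\subseteq P$, then~\eqref{uncross}, applied to $P$ and $S\setminus L'$, shows that $L'$ omits at most one point of $P$; it also contains $z$ and a point of $S\setminus P$. In all cases $|L'|=2$ or $|L'|\ge|P|+1$. The chain given by Lemma~\ref{chain} for $z'$ runs from size $1$ to size $|S|\ge|P|+1$, so it has a step of size at least $|P|-1$. This proves the claim.

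Let $P_3$ be the largest tail with at most $K-2$ points. Let $P_2\cup P_3$ be the smallest tail with at least $|P_3|+2$ points, and let $P_1$ be the rest of $S$. Then
$$
2\le|P_2|\le K-2,\qquad 2\le|P_3|\le K-2,\qquad |P_2|+|P_3|\ge K-1.
$$
Since $|S|\ge2K-2$, we have $|P_1|\ge2$, and any two parts together have at least $K-1$ points. Both tails contain the vertical neighbours of $z$, which gives (a). By (a), a set as in (b) is an interval of $B$, which gives (b). In particular, all six sets $P_i^\pm$ are nonempty.

For (c), take $i<j$, and let $I$ be a linear interval of $T=(P_i\cup P_j)+z$ with at least two points. If $z\in I$, then $I$ contains the leftmost point of $P_i$, hence one of $P_j^\pm$, hence all of $P_i$, and hence all of $T$. If $z\notin I$, then by (b), $I$ consists of the rightmost point of $P_i$ and the leftmost point of $P_j$. If this pair is a linear interval, delete one of its points. What remains is simple, of length at least $|P_i|+|P_j|\ge\max\{4,K-1\}$. Adding $z'$ gives the required prime set.
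\end{proof}

We can now make one set large while keeping $K$ points in the other.

\begin{proposition}\label{grow}
Let $V$ be prime and $K\ge5$. If $V$ has prime subsets $A,B$ with $|B|\ge K$ and $|A\cap B|\le2$, then it has such subsets with $|A|\ge|V|-2K+2$.
\end{proposition}
\begin{proof}
Choose such a pair with $|A|$ maximum, then with $Z=A\cap B$ of minimum size, and then with $|B|$ maximum. Suppose that $|V\setminus A|\ge2K-1$. By Lemma~\ref{ears}(c), $A$ has an ear $E$. The maximality of $|A|$ gives $|Z\cup E|\ge3$, so $Z\ne\emptyset$. By Theorem~\ref{cover}, $A\cup B=V$, and so $|B|\ge2K$.

By the minimality of $|Z|$, each point of $Z$ is $K$-vital in $B$. If $|Z|=1$, then by Lemma~\ref{wedge} one of the three points of $Z\cup E$ is not $K$-vital. We could then pair $A\cup E$ with a prime subset of $B$ of size at least $K$ avoiding that point, contrary to our choice. Hence $Z=\{z,z'\}$.

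Put $K_0=K$ if $K\ge6$, and $K_0=4$ if $K=5$. Every prime set with at least $K_0$ points has at least $K$ points, so we may apply Lemma~\ref{wedge} with $K_0$. It gives a partition of $S=V\setminus A$ into $P_1,P_2,P_3$ with $|P_2|\le K_0-2$, and prime sets $B_i\subseteq B\setminus P_i$ of size at least $K$.

No $P_i$ contains an ear of $A$, since we could add it to $A$ and replace $B$ by $B_i$. So each $p\in P_i$ has a twin $a$ in $A$. We have $a\notin Z$, as otherwise $A-a+p$ and $B_i$ would share at most one point. By Lemma~\ref{ears}(b), the class of $a$ in $A\cup P_i$ is an interval avoiding $z$ and $z'$. By Lemma~\ref{wedge}(b), this class is just $\{a,p\}$.

As $V$ is prime, some points lie between $a$ and $p$, and we have shown that they all belong to parts other than $P_i$. Thus every point of $S$ is adjacent in $B$, horizontally or vertically, to a point of another part. By Lemma~\ref{wedge}(a), at most three points of $P_1$ and three points of $P_3$ have this property. Hence $2K-1\le|S|\le K_0+4$, which is false for every $K\ge5$.
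\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Adding $\infty$ to the permutation gives a prime set $V$ with $|V|\ge2k+\ell+1\ge13$.

First choose prime subsets $A,B$ with $|A\cap B|$ minimum, and then with $|A\cup B|$ maximum. Suppose that $|A\cap B|\ge3$. Theorem~\ref{cover} gives $A\cup B=V$, so we may assume that $|B|\ge8$. By minimality, all points of $A\cap B$ are $4$-vital in $B$, contrary to Lemma~\ref{wedge}. So $V$ has two prime subsets sharing at most two points.

By Proposition~\ref{grow} with $K=5$, one of them may be taken to have at least $|V|-8\ge k+1$ points. Use this set as $B$, and apply the proposition with $K=k+1$. We obtain prime sets with
$$
|A|\ge|V|-2k\ge\ell+1,\qquad|B|\ge k+1,\qquad|A\cap B|\le2.
$$
Among such pairs, maximise $|A\cup B|$ and then $|A|$. The two sets intersect, since otherwise we could add an ear to $A$. By Theorem~\ref{cover} they cover $V$.

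Let $P$ be either of the two sets. If $\infty\in P$, then $P-\infty$ is a simple subsequence. If $\infty\notin P$, then by Lemma~\ref{ears}(a) either $P+\infty$ or some $P-a+\infty$ is prime, so $P$ or $P-a$ is a simple subsequence. The two subsequences have the required lengths and share at most two entries. As $\infty$ lies in at least one of the sets, at most one entry is omitted.
\end{proof}

\section{Simple permutations without a balanced decomposition}\label{lower}

The shape found in Lemma~\ref{wedge} also supplies the lower bound. The case $t=2$ of the following theorem gives $f(k)\ge3k-6$.

\begin{theorem}\label{example}
For $k\ge9$ and $t\ge2$, there is a simple permutation of length $(2t-1)(k-3)+2$ in which, among any $t$ simple subsequences of length at least $k$, some two share at least three entries.
\end{theorem}
\begin{proof}
Put $m=2t-1$. Take simple permutations $H_1$ and $H_m$ of length $k-4$, and $H_2,\dots,H_{m-1}$ of length $k-5$. Together with single points $s_i$, arrange them from left to right as
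$$
H_1,\ s_1,\ H_2,\ s_2,\ \dots,\ s_{m-1},\ H_m,
$$
with each term wholly above the next. Add a point $z$ to the left of and below all of these. Finally add points $u_1,\dots,u_m$, increasing in height and all below $z$, with $u_i$ horizontally between two points of $H_i$. Call the resulting permutation $\sigma$, and put $P_i=H_i+u_i$.

To see that $\sigma$ is simple, let $I$ be a linear interval containing two horizontally adjacent points. The first and last points of each $H_i$ are neither its highest nor its lowest, so $I$ contains two points of some $P_i$. As $H_i$ is simple, $I$ then contains $u_i$ and a point of $H_i$. Therefore it contains $z$, then the first point of $H_1$, then two points of $H_1$, and then all of $P_1$. This includes the top and bottom points of $\sigma$, so $I$ is everything.

Add a point at infinity, $z'$, to obtain a prime set $V$ with $m(k-3)+3$ points. We claim that any prime $W\subseteq V$ with $|W|\ge k+1$ contains $z$, $z'$, and at least two of the $u_i$.

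Call $P_1,\{s_1\},P_2,\dots,P_m$ the \emph{blocks}. For each $j$, the union of the last $j$ blocks is an interval of $V-z$, and the union of the first $j$ blocks is an interval of $V-z'$. If $W$ omits $z$ or $z'$, then each interval in the corresponding chain contains at most $1$ or at least $|W|-1$ points of $W$. So some block contains at least $|W|-2$ points. This is impossible, since blocks have at most $k-3$ points.

Thus $z,z'\in W$. Suppose that, for some $j$, $W$ contains no $u_i$ with $i\ne j$. The points of $W$ in the blocks before $P_j$ form an interval of $W$ avoiding $z$ and $z'$, so there is at most one of them. The same holds after $P_j$. Hence $|W|\le2+(k-3)+1$ if $j\in\{1,m\}$, and $|W|\le2+(k-4)+2$ otherwise. Both bounds equal $k$, which proves the claim.

Now cut $V$ at $s_1$. This gives a simple permutation of length $m(k-3)+2$. Each of its simple subsequences of length at least $k$ becomes prime on adding $s_1$, and so contains $z$, $z'$, and two of $u_1,\dots,u_{2t-1}$. Among $t$ such subsequences, two share some $u_i$ as well as $z$ and $z'$.
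\end{proof}

\section{Other contexts}\label{graphs}

The question of an analogue for graphs is raised at the end of~\cite{BHV}. We identify sets of vertices with induced subgraphs, and write $xy=1$ or $xy=0$ according as $x$ and $y$ are adjacent or not. A vertex $x\notin M$ is \emph{uniform} on $M$ if $xy$ is the same for all $y\in M$, and $M$ is a \emph{module} if every outside vertex is uniform on it. A graph is \emph{prime} if it has at least four vertices and no proper module with more than one vertex.

Let $g(k)$ be the least integer such that every prime graph with at least that many vertices has two prime induced subgraphs, each on at least $k$ vertices, with at most two common vertices. That $g(k)$ is finite can be read off from the unavoidable subgraphs found by Chudnovsky, Kim, Oum, and Seymour~\cite{CKOS}, whose Ramsey-type bounds were improved by Malliaris and Terry~\cite{MT}. Our method gives its order of magnitude.

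\begin{theorem}\label{graph}
For $k\ge8$ we have $k^2/32<g(k)\le6000k^2$.
\end{theorem}

Ears, twins, classes, and vital vertices are defined as before, with modules in place of intervals. Besides the usual closure properties of modules, we use three known facts.
\begin{enumerate}[(G1)]
\item Every prime graph contains an induced four-vertex path, which is itself prime~\cite{Sumner}.
\item A graph with at least two vertices can be partitioned either into two proper modules, or into proper modules a transversal of which is prime~\cite{Gallai}.
\item Let $P$ be prime, and let $R$ be disjoint from $P$ and contain no ear of $P$. Then each vertex of $R$ either is uniform on $P$ or has a unique twin in $P$. Each class is a module of $P\cup R$, and so is the union of the classes~\cite[Lemmas 6.3 and 6.4]{EHR}. In particular, a proper prime induced subgraph of a prime graph has an ear.
\end{enumerate}

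\begin{lemma}\label{graphvital}
For $k\ge4$, a prime graph $G$ with at least $50k$ vertices has at most two $k$-vital vertices.
\end{lemma}
\begin{proof}
Suppose that $z,z',w$ are distinct and $k$-vital, and put $H=G-z-z'$. The maximal modules of $G-z$ avoiding $z'$ form a partition $\mathcal P$ of $H$. Define $\mathcal P'$ by interchanging $z$ and $z'$. For $M\in\mathcal P$ and $M'\in\mathcal P'$, the set $M\cap M'$ is a module of $G$, so it has at most one vertex.

If $v\in M$ lies in a non-singleton part $M'$ of $\mathcal P'$, then $M-v=M\setminus M'$ is a module of $H$. Any two such vertices of $M$ therefore form a module of $G-z$, and must be distinguished by $z$. So $M$ has at most two of them, whence $|H|\le2|\mathcal P|+|\mathcal P'|$. By symmetry we may assume that $|\mathcal P|\ge|H|/3\ge16k$.

Let $Q$ consist of $z'$ and a transversal of $\mathcal P$. Each module $M$ of $Q$ expands to a module $\overline M$ of $G-z$, so a module of $Q$ avoiding $z'$ has at most one vertex. Consequently, for modules $M\subset M'$ of $Q$ containing $z'$,
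\begin{equation}\label{reduced}
\text{a module of $(M'\setminus M)+z'$ avoiding $z'$ has at most one vertex.}
\end{equation}
Take a maximal chain of modules from $\{z'\}$ to $Q$. For consecutive members $M\subset M'$, maximality and~\eqref{reduced} show that $(M'\setminus M)+z'$ has two vertices or is prime. As $z$ is vital, it has fewer than $k$ vertices. We may thus select members $\{z'\}=M_0\subset\dots\subset M_8$ such that each $D_i=M_i\setminus M_{i-1}$ satisfies $k<|D_i|\le2k$.

We claim that if $u,u'\in\overline M_{i-1}$ and $v\notin\overline M_i+z$ satisfy $zu\ne zu'$ and $vz\ne vz'$, then $T=D_i\cup\{u,u',v,z\}$ contains a prime graph with at least $k$ vertices. By~\eqref{reduced}, a module of $T$ omitting $u$ or $u'$ has at most one vertex of $D_i$. Let $X$ be the smallest module of $T$ containing $u$ and $u'$. It contains $z$, and hence $v$. Since $v$ is uniform on $D_i$, the set $T\setminus X$ is also a module, so $|X\cap D_i|\ge k$. Every proper module of $X$ has at most one vertex of $D_i$. Applying (G2) to $X$ proves the claim.

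As $\overline M_7+z$ is not a module of $G$, some $v$ outside it has $vz\ne vz'$. Since $z'$ is vital, the claim with $i=7$ shows that every pair in $\overline M_6$ distinguished by $z$ includes $z'$. There is such a pair, because $\overline M_6$ is not a module of $G$. Hence $zx\ne zz'$ for all $x\in\overline M_6-z'$.

Choose $i\in\{2,5\}$ with $w\notin D_{i-1}\cup D_i\cup D_{i+1}$. By~\eqref{reduced}, $z'$ is not uniform on $D_{i+1}$, so some $v\in D_{i+1}$ has $vz'=zz'\ne vz$. Apply the claim with this $v$, with $u=z'$, and with any $u'\in D_{i-1}$. It gives a prime graph on at least $k$ vertices avoiding $w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
Applying Lemma~\ref{graphvital} with $50k$ and then with $k$ shows that a prime graph with at least $2500k$ vertices contains a prime graph with at least $k$ vertices that uses at most two of any four given vertices.

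Let $G$ be prime with at least $6000k^2$ vertices. By this observation and (G1), it has prime induced subgraphs $A,B$ with $|B|\ge k$ and $|A\cap B|\le2$. Choose them as in Proposition~\ref{grow}, put $Z=A\cap B$, and suppose that $|A|<k$. As $A$ has an ear, its maximality gives $Z\ne\emptyset$ and, by the same observation, $|B|<2500k$.

Define placements and holes as before. Again the holes of a placement contain no ear of either set and have no twin in $Z$. The box of $a\in A\setminus Z$ consists of $a$ and the vertices with twin $a$. We also define an \emph{outer box}, consisting of the vertices uniform on $A$. So $A$ has at most $|A|$ boxes, and they cover the holes. The same holds for $B$. We show that the intersection $C$ of a box of $A$ and a box of $B$ has at most two vertices.

If neither box is outer, the proof of (H2) applies, with (G3) in place of (H1) and with $h$ a vertex distinguishing $u$ from $v$.

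If both are outer, let $A^+$ consist of $A$ and the holes with a twin in $A$, and define $B^+$ likewise. By (G3), each vertex of $C$ is uniform on $A^+$ and on $B^+$. These sets intersect, so their union $G\setminus C$ is a module. Hence $C$ is empty.

By symmetry it remains to treat the outer box of $A$ and the box of some $b\in B\setminus Z$. The vertices of $C$ agree on $B-b\supseteq Z$, and hence also on $A$. Suppose that $|C|\ge3$. Some $h\notin C$ distinguishes two vertices $u,v\in C$, and $h\notin A\cup(B-b)$. Applying (G3) to the placement $(A,B-b+u)$ shows that $h$ is in the box of $b$. Now take a third vertex $w\in C$. In the placement $(A,B-b+w)$ the vertices $u,v,h$ are holes. If $h$ had a twin in $A$, then by (G3) both $u$ and $v$ would be uniform on $A+h$, and so would agree on $h$. Thus $h$ is uniform on $A$, and $h\in C$, a contradiction.

It follows that $|G|\le|A|+|B|+2|A||B|<2501k+5000k^2<6000k^2$. This contradiction proves the upper bound.

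For the lower bound, choose $j$ with $2^{j+1}\le k<2^{j+2}$. Consider the incidence graph between a set $X$ of size $2j-1$ and its nonempty subsets. It is connected and bipartite, and no two vertices have the same neighbourhood, so it is prime. It has more than $2^{2j-1}>k^2/32$ vertices. Of two induced subgraphs sharing at most two vertices, one has at most $j$ vertices in $X$. If it is prime, its other vertices have distinct neighbourhoods, so it has at most $j+2^j<k$ vertices.
\end{proof}

\end{document}
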